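\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ran}{\mathbb{R}_{\mathrm{an}}}
\newcommand{\Rae}{\mathbb{R}_{\mathrm{an,exp}}}
\newcommand{\Lae}{\mathcal{L}_{\mathrm{an}}(\exp,\log)}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{center}
{\Large\bf A Short Proof of Global Complexification in $\Rae$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small {\bf Abstract.}
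We give a short proof of the theorem of Opris that real analytic restricted log-exp-analytic functions, with or without parameters, extend to holomorphic functions of the same class. The proof applies to all real analytic functions definable in $\Rae$. Hence this structure has parametric global complexification.}

\section*{Introduction}

O-minimal structures provide classes of sets and functions which are closed under the usual geometric operations and have strong finiteness properties (see Van den Dries~\cite{vdD}). This paper concerns the o-minimal structure $\Rae$, which is obtained by adding the exponential function to the structure $\Ran$ of globally subanalytic sets (see~\cite{DMM,DM}).

A real analytic function extends holomorphically to a complex neighborhood of its domain. If the function is definable, one would like the extension to be definable as well, so that the o-minimal complex analysis of Peterzil and Starchenko~\cite{PS} applies to it. Taylor expansion alone does not give this, since it offers no control near the boundary of the domain or as a parameter varies.

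\medskip
\noindent{\bf Question}

\noindent{\it Which o-minimal structures have global complexification, in the sense that every definable real analytic function has a definable holomorphic extension to an open set containing its domain?}
\medskip

Kaiser proved that the real field~\cite{KaR} and $\Ran$~\cite{Ka} have this property, also in families. In~\cite{Ka} he further treated $\Rae$ for functions of one variable without parameters, and observed that $\R_{\exp}$ fails to have the property. Opris~\cite{Op} settled the case of several variables and parameters for the \emph{restricted log-exp-analytic} functions. These are the $\Rae$-definable functions which can be written using exponentials of locally bounded functions only. He showed that the extension can be taken in the same class, and asked whether all of $\Rae$ has global complexification. More recently Binyamini, Carmon and Novikov~\cite{BCN} factored definable functions, cell by cell, through holomorphic functions of logarithmic-exponential coordinates. We know of no other proof of the theorem of Opris and of no earlier answer to his question.

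\medskip
\noindent{\bf Example.} The family $(1+z)^t$, $t\in\R$, is not definable on any fixed disc around $z=0$, because it oscillates in $t$. However, it equals $G(tz,z)$ for the convergent power series $G(u,v)=\exp(u\log(1+v)/v)$. So it is even globally subanalytic on the set $|z|<1/(2+2|t|)$.
\medskip

We show that all definable families of real analytic germs behave like this example, and deduce the following.

\medskip
\noindent{\bf Theorem A.} {\it Every $\Rae$-definable real analytic function on an open set $X\subset\R^m$ extends to a holomorphic restricted log-exp-analytic function on a definable open set $Z\subset\C^m$ containing $X$.}
\medskip

This is the case $n=0$ of the parametric statement.

\medskip
\noindent{\bf Theorem B.} {\it Let $n\in\N_0$ and $m\in\N$. Let $X\subset\R^n\times\R^m$ and $f:X\to\R$ be $\Rae$-definable, and assume that $X_t$ is open and $f_t$ is real analytic for every $t\in\R^n$. Then $f$ extends to a function $F:Z\to\C$ on a definable set $Z\subset\R^n\times\C^m$ containing $X$ such that
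\begin{itemize}
\item[(1)] $Z_t$ is open and $F_t$ is holomorphic for every $t\in\R^n$,
\item[(2)] $\re F$ and $\im F$ are restricted log-exp-analytic in $(\re z,\im z)$.
\end{itemize}}

Theorems A and B of~\cite{Op} are these statements under the additional hypothesis that $f$ is restricted log-exp-analytic. Their proof in~\cite{Op} follows the plan of~\cite{Ka}. It prepares $f$ in one variable, extends the prepared pieces, enlarges their domains by Cauchy integrals whose definability has to be shown, and then inducts on the number of variables with the help of a parametric version of Tamm's theorem. We use no preparation theorem, no integration, no version of Tamm's theorem and no earlier complexification result. Our only deep input is the theorem of Van den Dries, Macintyre and Marker that $\Rae$ is o-minimal and that its definable functions are piecewise given by terms.

The idea is as follows. Holomorphic extensions on balls with real centers always agree on overlaps, so it suffices to complexify germs uniformly. We evaluate a germ along the curve $(s^{\lambda_1},\ldots,s^{\lambda_m})$ with rationally independent exponents, which detects all its Taylor coefficients. The result is a convergent series in logarithmic-exponential monomials. Keeping only the monomials in $x_1,\ldots,x_m$ gives a globally subanalytic holomorphic function, and analyticity forces the rest to vanish. Uniformity in $t$ comes from the compactness theorem.

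Several ingredients are adapted from earlier work. For real coefficients, convergent expansions of this kind appear in Van den Dries, Macintyre and Marker~\cite{DMM2} and in Kaiser and Speissegger~\cite[Section~2]{KS}; Lemma~\ref{leading} is a version with parameters of an argument in the latter. Handling parameters by Noetherianity goes back to Denef and Van den Dries~\cite{DD}, and enlarging a group of monomials while keeping its logarithms under control goes back to Ressayre~\cite{Re}. Splitting off the power series part of an expansion is the device used for Tamm's theorem by Van den Dries and Miller~\cite{DMT} and by Kaiser and Opris~\cite{KO}. It also occurs in~\cite[Section~7]{Op}.

Section~1 lists the facts which we cite. Section~2 recalls restricted log-exp-analytic functions and gives a criterion for recognizing them. Section~3 constructs the expansions, and Section~4 proves Theorem~B. Some consequences are discussed in Section~5.

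\medskip
\noindent{\bf Notation:} We write $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$, and order $\N_0^k$ componentwise. For a set $X$ of pairs $(t,x)$ and a function $f$ on $X$ we put $X_t=\{x\mid(t,x)\in X\}$ and $f_t=f(t,\cdot)$. By $\R\{Y\}$ we denote the ring of convergent real power series in $Y=(Y_1,\ldots,Y_k)$. The support $\supp G$ of $G=\sum c_\beta Y^\beta$ is the set of $\beta$ with $c_\beta\neq0$. A \emph{subseries} of $G$ is obtained by deleting some of its summands, and is again convergent.

\medskip
\noindent{\bf Terminologies from model theory:} The language $\Lae$ consists of the language of ordered rings, the real constants, and symbols for $\exp$, $\log$ and the restricted analytic functions. The latter are given on a cube $[-1,1]^k$ by a function analytic near the cube, and are $0$ elsewhere. We put $\log u=0$ for $u\leq0$. Definable sets and functions keep their names in elementary extensions. By \emph{transfer} we mean that a first-order statement holds in a structure if and only if it holds in an elementary extension.

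\medskip
\noindent{\bf Conventions:} The word ``definable'' refers to $\Rae$, and $\C$ is identified with $\R^2$. Functions are extended by $0$ when a larger domain is needed.

\section{O-Minimal Structures and Power Series}

\begin{fact}[Van den Dries et al.~\cite{DMM}, Corollaries 4.7 and 5.13]
\label{terms}
The structure $\Rae$ is o-minimal. For every definable $g:\R^k\to\R$ there are finitely many $\Lae$-terms such that at each point $g$ agrees with one of them.
\end{fact}

\begin{fact}[Van den Dries~\cite{vdD}, Chapters 3 and 6]
\label{cells}
The following holds in every o-minimal structure on the real field.
\begin{itemize}
\item[(1)] Given finitely many definable functions on a definable set, the set can be partitioned into finitely many cells on which these functions are continuous.
\item[(2)] The non-empty fibers $C_t$ of a cell $C\subset\R^n\times\R^m$ have a common dimension $d$, and are open if $d=m$. There is a coordinate projection $\pi:\R^m\to\R^d$ such that $(t,x)\mapsto(t,\pi(x))$ maps $C$ homeomorphically onto a cell.
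\item[(3)] (Definable choice.) From the non-empty fibers of a definable set one can choose points by a definable map.
\end{itemize}
\end{fact}

We also need two classical facts from algebra.

\begin{fact}[Dickson's lemma]
\label{dickson}
Every subset of $\N_0^k$ has only finitely many minimal elements.
\end{fact}

\begin{fact}[Krull's intersection theorem]
\label{krull}
The ring $\R\{Y\}$ is Noetherian and local, with maximal ideal $(Y)$. Hence $J=\bigcap_{\nu\in\N}(J+(Y)^\nu)$ for every ideal $J$ of $\R\{Y\}$.
\end{fact}

\section{Restricted Log-Exp-Analytic Functions}

In this section $X\subset\R^n\times\R^m$ is a definable set with open fibers $X_t$. A function $h:X\to\R$ is \emph{locally bounded in $x$} if every $h_t$ is locally bounded on $X_t$.

\begin{definition}
\label{restricted}
The functions on $X$ which are \textbf{restricted log-exp-analytic in $x$} form the smallest class with the following properties.
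\begin{itemize}
\item[(a)] It contains the coordinate functions and the characteristic functions of the definable subsets of $X$.
\item[(b)] It is closed under applying $\log$ and globally subanalytic functions $\R^k\to\R$.
\item[(c)] If it contains $h$ and $h$ is locally bounded in $x$, then it contains $\exp(h)$.
\end{itemize}
\end{definition}

\begin{remark}
In~\cite[Section~3]{Op} this class is built in two stages. The log-analytic functions are those given, on the pieces of a finite definable partition, by compositions of globally subanalytic functions and $\log$. One then closes under (c) and under applying log-analytic functions. This yields the same class: the functions in (a) and (b) are log-analytic, and a definition by cases is a sum of products with characteristic functions. All members of the class are definable.
\end{remark}

By an \emph{expression} we mean a finite formal composition of globally subanalytic functions, $\log$ and $\exp$, applied to the coordinates. Its \emph{exponents} are the subexpressions to which $\exp$ is applied. Every $\Lae$-term is an expression.

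\begin{lemma}
\label{patch}
Let $X=U_1\cup\cdots\cup U_k$, where the $U_j$ are definable sets with open fibers. Suppose that $g:X\to\R$ is given on each $U_j$ by an expression $\tau_j$ whose exponents are continuous on $U_j$. Then $g$ is restricted log-exp-analytic in $x$.
\end{lemma}

\begin{proof}
Let $\psi_j$ be the sum of the absolute values of the exponents of $\tau_j$. For each point of $X$, consider the indices $j$ for which $U_j$ contains the point, and select the first one for which $\psi_j$ is smallest there. Let $\chi_j$ be the characteristic function of the definable set where $j$ is selected. Then $g=\sum_j\chi_j\tau_j$.

If $h$ is an exponent of $\tau_j$, then $|\chi_jh|\leq\psi_i$ on $U_i$ for every $i$. Since $\psi_i$ is continuous on $U_i$ and the open sets $(U_i)_t$ cover $X_t$, the function $\chi_jh$ is locally bounded in $x$. For every function $\varphi$ we have
\[
\chi_j\,\varphi(h_1,\ldots,h_l)=\chi_j\,\varphi(\chi_jh_1,\ldots,\chi_jh_l).
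\]
By induction it follows that $\chi_j\tau$ is restricted log-exp-analytic in $x$ for every subexpression $\tau$ of $\tau_j$. Hence so is $g$.
\end{proof}

\section{Expansions in Elementary Extensions}

For this section fix elementary extensions $\Rae\preceq K\preceq L$ and an element $s\in L$ with $0<s<c$ for all $c\in K_{>0}$. The field $K$ will contain the parameters, and $s$ plays the role of a variable tending to $0$.

An element $u\in L$ is \emph{infinitesimal} if $|u|<c$ for all $c\in\R_{>0}$, and \emph{finite} if $|u|<c$ for some $c\in\R$. Replacing $\R$ by $K$ gives the notions \emph{$K$-small} and \emph{$K$-bounded}. Every finite element is the sum of a real number and an infinitesimal.

A series $G\in\R\{Y\}$ defines a definable function on a small box around $0$. So it has a value $G(y)\in L$ at every tuple $y$ of infinitesimals. By transfer, evaluation respects sums, products and substitution of series without constant term, and $G(y)-G(0)$ is infinitesimal. If $y$ lies in $K^k$ then $G(y)\in K$.

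\subsection{Scales and Leading Monomials}

\begin{definition}
A \textbf{scale} is an $\R$-linear subspace $V\subset L$ whose only $K$-bounded element is $0$. Given a scale $V$, we define the following.
\begin{itemize}
\item[(a)] A \textbf{monomial} is an element $\mu=ce^{-v}$ with $c\in K\setminus\{0\}$ and $v\in V$. It determines $v$, which we call its \textbf{order} $\ord\mu$.
\item[(b)] $R_V$ is the set of all values $G(y)$, where $y$ is a tuple of infinitesimal monomials of any length and $G$ is a convergent real power series.
\item[(c)] $A_V$ is the set of all products $\mu u$ of a monomial $\mu$ and an element $u\in R_V$.
\end{itemize}
\end{definition}

The monomials form a group on which $\ord$ is additive. A monomial is $K$-small if its order is positive, lies in $K$ if its order is zero, and is not $K$-bounded if its order is negative.

\begin{remark}
\label{rings}
The following properties hold.
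\begin{itemize}
\item[(1)] $R_V$ is an $\R$-algebra of finite elements. It contains $G(u)$ for every convergent series $G$ and every tuple $u$ of infinitesimals in $R_V$. This follows by concatenating tuples and substituting series.
\item[(2)] $R_V$ contains every finite monomial. Indeed, such a monomial is infinitesimal, or it is the sum of a real number and an infinitesimal of $K$.
\item[(3)] $A_V$ is a $K$-algebra. It is closed under addition because for any two monomials one of their two quotients is finite, and so lies in $R_V$.
\end{itemize}
\end{remark}

\begin{lemma}
\label{leading}
Let $y$ be a tuple of infinitesimal monomials and let $G\in\R\{Y\}$ with $G(y)\neq0$. Then $G(y)=\mu(1+\varepsilon)$, where $\varepsilon\in R_V$ is $K$-small and $\mu$ is a monomial with $\ord\mu=\ord y^\beta$ for some $\beta\in\supp G$.
\end{lemma}

\begin{proof}
For $v\in V$ let $G_v$ be the subseries of $G$ formed by those $\beta$ with $\ord y^\beta=v$. We first check that $G_v(y)\in Ke^{-v}$. Write $y=(y',y'')$, where the entries of $y'$ have order zero and those of $y''$ have positive order, and split $Y=(Y',Y'')$ accordingly. The multi-indices of $Y''$ which occur in $G_v$ are pairwise incomparable, so by Fact~\ref{dickson} there are only finitely many. Thus $G_v$ is a polynomial in $Y''$ with coefficients in $\R\{Y'\}$, and these coefficients take values in $K$ at $y'$.

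Let $J$ be the ideal of all series vanishing at $y$, and let $G^0$ be the sum of those $G_v$ which lie in $J$. For each $\nu$, only finitely many $G_v$ have a summand of total degree less than $\nu$. Hence $G^0\in J+(Y)^\nu$ for all $\nu$, and $G^0\in J$ by Fact~\ref{krull}. Replacing $G$ by its subseries $G-G^0$, we may assume that $G_v(y)\neq0$ whenever $G_v\neq0$.

Since $\ord y^\beta$ is non-decreasing in $\beta$, it attains a minimum $v$ on $\supp G$ by Fact~\ref{dickson}. Then $\mu:=G_v(y)$ is a monomial of order $v$. Let $\beta_1,\ldots,\beta_l$ be the minimal elements of $\supp(G-G_v)$. Grouping summands gives $G-G_v=\sum_jY^{\beta_j}Q_j$ with $Q_j\in\R\{Y\}$. So $G(y)=\mu(1+\varepsilon)$ for
\[
\varepsilon:=\sum_{j=1}^l\frac{y^{\beta_j}}{\mu}\,Q_j(y).
\]
The monomials $y^{\beta_j}/\mu$ have positive order. Therefore $\varepsilon$ is $K$-small and lies in $R_V$.
\end{proof}

\begin{corollary}
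\label{forms}
Let $g\in A_V$.
\begin{itemize}
\item[(1)] If $g\neq0$, then $g=\mu(1+\varepsilon)$ with a monomial $\mu$ and a $K$-small $\varepsilon\in R_V$.
\item[(2)] If $g$ is finite, then $g\in R_V$.
\item[(3)] If $g$ is $K$-bounded, then $g=c+\varepsilon$ with $c\in K$ and a $K$-small $\varepsilon\in R_V$.
\end{itemize}
\end{corollary}

\begin{proof}
Part (1) follows from Lemma~\ref{leading}. For the rest we may assume $g\neq0$ and take $\mu$ from (1). In (2) the monomial $\mu$ is finite, so Remark~\ref{rings}(2) applies. In (3) we have $\ord\mu\geq0$. Put $c=\mu$ if $\ord\mu=0$ and $c=0$ otherwise. Then $g-c\in A_V$ is $K$-small, and lies in $R_V$ by (2).
\end{proof}

\subsection{Closure under Definable Functions}

\begin{lemma}
\label{closure}
There is a scale $V$ with $\log s\in V$ such that $A_V$ is closed under all definable functions.
\end{lemma}

\begin{proof}
Put $\ell_1=\log(1/s)$ and $\ell_{j+1}=\log\ell_j$. Each $\ell_j$ exceeds all elements of $K$, and $\ell_{j+1}/\ell_j$ is $K$-small. So the $\R$-linear span $V_0$ of the $\ell_j$ is a scale. Moreover $V_0\subset A_{V_0}$, because $\ell_j=e^{\ell_{j+1}}$ is a monomial. Since $A_V$ grows with $V$, Zorn's lemma gives a scale $V\supset V_0$ which is maximal subject to $V\subset A_V$.

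By Fact~\ref{terms} and transfer it suffices to show that the $K$-algebra $A_V$ is closed under restricted analytic functions, $\log$ and $\exp$. We use Corollary~\ref{forms} and Remark~\ref{rings}(1).

Let $\varphi$ be a restricted analytic function and $g\in A_V^k$. If $g$ lies outside the cube, then $\varphi(g)=0$. Otherwise $g=a+\varepsilon$, where $a$ is a real point of the cube and $\varepsilon$ is a tuple of infinitesimals in $R_V$. Then $\varphi(g)=G(\varepsilon)\in R_V$, where $G$ is the Taylor series at $a$ of the analytic function defining $\varphi$.

Let $g\in A_V$ be positive, and write $g=ce^{-v}(1+\varepsilon)$ as in Corollary~\ref{forms}(1). Then
\[
\log g=\log c-v+\log(1+\varepsilon)\in K+V+R_V\subset A_V.
\]

Finally let $g\in A_V$ be arbitrary. There is $v\in V$ such that $g-v$ is $K$-bounded. Otherwise $V'=V+\R g$ would be a strictly larger scale with $V'\subset A_V\subset A_{V'}$. As $g-v\in A_V$, we can write $g-v=c+\varepsilon$ as in Corollary~\ref{forms}(3). Hence $e^g=(e^ce^v)e^\varepsilon\in A_V$.
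\end{proof}

\section{Global Complexification}

\subsection{The Local Case}

Fix $\mathbb{Q}$-linearly independent numbers $\lambda_1,\ldots,\lambda_m\in\R_{>0}$, and consider the definable curve
\[
\gamma(r):=(r^{\lambda_1},\ldots,r^{\lambda_m}),\qquad r>0.
\]
For $\alpha\in\N_0^m$ we have $\gamma(r)^\alpha=r^{\lambda\cdot\alpha}$, and the number $\lambda\cdot\alpha$ determines $\alpha$.

\begin{lemma}
\label{orders}
Let $T\subset\R^n$ and $f:T\times\R^m\to\R$ be definable, with $f_t$ real analytic near $0$ for every $t\in T$. There is a finite set $S\subset\N_0^m$ with the following property. For each $t\in T$, either $f_t$ vanishes near $0$, or for some $\alpha\in S$ the quotient $f_t(\gamma(r))/\gamma(r)^\alpha$ has a non-zero real limit as $r\searrow0$.
\end{lemma}

\begin{proof}
Suppose that $f_t$ does not vanish near $0$. In the support of its Taylor series there is a unique $\alpha(t)$ for which $\lambda\cdot\alpha(t)$ is smallest. The quotient for $\alpha=\alpha(t)$ tends to the corresponding Taylor coefficient. Therefore
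\[
\lambda\cdot\alpha(t)=\lim_{r\searrow0}\frac{\log|f_t(\gamma(r))|}{\log r}
\]
is a definable function of $t$. Its image is countable, hence finite by o-minimality.
\end{proof}

\begin{definition}
A \textbf{holomorphic family} is a globally subanalytic function $H:\R^N\times\C^m\to\C$, for some $N$, such that for every $p\in\R^N$ the function $H_p$ is holomorphic near $0$ and real valued on $\R^m$.
\end{definition}

The next lemma splits off the power series part of an expansion.

\begin{lemma}
\label{split}
Let $K,L,s$ be as in Section~3, let $V$ be a scale with $\log s\in V$, and put $\xi:=\gamma(s)$. Let $g\in A_V$ be $K$-bounded. Then there are a holomorphic family $H$ and $p\in K^N$ such that $g-H(p,\xi)$ is either zero or of the form $\mu(1+\varepsilon)$, where $\varepsilon$ is $K$-small and $\mu$ is a monomial with
\[
\ord\mu\neq\ord\xi^\alpha\quad\text{for all }\alpha\in\N_0^m.
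\]
\end{lemma}

\begin{proof}
The entries of $\xi$ are monomials of positive order. By Corollary~\ref{forms}(3) we have $g=c+G(y)$ with $c\in K$, a convergent series $G$ and infinitesimal monomials $y_1,\ldots,y_k$. Let
\[
M:=\{(\beta,\alpha)\in\N_0^k\times\N_0^m\mid\ord y^\beta=\ord\xi^\alpha\}.
\]
The difference of two comparable elements of $M$, larger minus smaller, lies in $M$. So every element of $M$ is a sum of minimal elements of $M\setminus\{0\}$. By Fact~\ref{dickson} these form a finite list $(\beta_1,\alpha_1),\ldots,(\beta_l,\alpha_l)$. Each $\beta_j$ is non-zero, so $y^{\beta_j}$ is infinitesimal. Moreover $y^{\beta_j}=b_j\xi^{\alpha_j}$ with $b_j\in K$.

Let $G^+=\sum c_\beta Y^\beta$ be the subseries of $G$ formed by those $\beta$ with $(\beta,\alpha)\in M$ for some $\alpha$. For each such $\beta$ choose $\nu(\beta)\in\N_0^l$ with $\beta=\sum_j\nu_j(\beta)\beta_j$, and set
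\[
P(W_1,\ldots,W_l):=\sum c_\beta W^{\nu(\beta)}.
\]
The map $\beta\mapsto\nu(\beta)$ is injective, and $|\beta|$ is at most a constant times $|\nu(\beta)|$. So the coefficients of $P$ grow at most exponentially, and $P$ converges near a closed polydisc of some radius $\delta\in\R_{>0}$. By construction $G^+(Y)=P(Y^{\beta_1},\ldots,Y^{\beta_l})$. For $p=(p_0,\ldots,p_l)$ define
\[
H(p,z):=\begin{cases}
p_0+P(p_1z^{\alpha_1},\ldots,p_lz^{\alpha_l})&\text{if }|p_jz^{\alpha_j}|<\delta\text{ for }j=1,\ldots,l,\\
0&\text{otherwise.}
\end{cases}
\]
This function is globally subanalytic and real at real points. If $|p_j|\geq\delta$ for some $j$ with $\alpha_j=0$, then $H_p=0$. Otherwise the first case applies for all $z$ near $0$. Hence $H$ is a holomorphic family.

For $p=(c,b_1,\ldots,b_l)$ we get $H(p,\xi)=c+G^+(y)$, and so $g-H(p,\xi)=(G-G^+)(y)$. Now apply Lemma~\ref{leading} to $G-G^+$.
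\end{proof}

\begin{theorem}
\label{local}
Let $T\subset\R^n$ and $f:T\times\R^m\to\R$ be definable, with $f_t$ real analytic near $0$ for every $t\in T$. Then there is a holomorphic family $H$ such that every $t\in T$ satisfies
\begin{equation}
\text{there is $p$ such that $f_t=H_p$ near $0$ in $\R^m$.}\tag{$*_H$}
\end{equation}
\end{theorem}

\begin{proof}
Suppose not. Each $(*_H)$ is a first-order condition on $t$. Finitely many holomorphic families can be merged into one by using an extra parameter as an index. So for any finitely many $H$ there is a $t\in T$ violating all the corresponding conditions. By the compactness theorem there are an elementary extension $K$ of $\Rae$ and a point $t\in T(K)$ which violates $(*_H)$, read in $K$, for every $H$. By compactness again, choose $L$ and $s$ as in Section~3. Take $V$ from Lemma~\ref{closure} and put $\xi:=\gamma(s)$.

The entries of $t$ and $\xi$ lie in $A_V$, so $g:=f(t,\xi)\in A_V$. By transfer, $|f_t|$ is bounded by an element of $K$ on a ball around $0$ with radius in $K_{>0}$. Hence $g$ is $K$-bounded. Let $H$ and $p\in K^N$ be given by Lemma~\ref{split}.

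Over the reals, apply Lemma~\ref{orders} to the difference $f(t',x)-H(p',x)$ with parameters $(t',p')\in T\times\R^N$. Since $S$ is finite, the conclusion is a first-order statement, so it holds in $K$ for the parameters $(t,p)$. The first alternative is excluded because $t$ violates $(*_H)$. Thus there are $\alpha\in S$ and $c_1,c_2,\delta\in K_{>0}$ with
\[
c_1\leq\frac{|f(t,\gamma(r))-H(p,\gamma(r))|}{\gamma(r)^\alpha}\leq c_2\qquad\text{for }0<r<\delta.
\]
This transfers to $L$, where we take $r=s$. It follows that $g-H(p,\xi)$ is non-zero, so it equals $\mu(1+\varepsilon)$ as in Lemma~\ref{split}. It also follows that the monomial $\mu/\xi^\alpha$ is $K$-bounded and not $K$-small. Hence $\ord\mu=\ord\xi^\alpha$, a contradiction.
\end{proof}

\subsection{The Global Case}

\begin{proof}[Proof of Theorem B]
{\bf Step 1: A definable holomorphic extension.}
Apply Theorem~\ref{local} to the functions $x\mapsto f(t,a+x)$ with parameters $(t,a)\in X$, and let $H$ be the resulting family. Complex differentiability is a first-order condition. So definable choice gives definable maps $p:X\to\R^N$ and $\rho:X\to\R_{>0}$ such that the following holds for every $(t,a)\in X$. On the Euclidean ball
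\[
B_{t,a}:=\{z\in\C^m\mid|z-a|<\rho(t,a)\}
\]
the function $z\mapsto H(p(t,a),z-a)$ is holomorphic, the set $B_{t,a}\cap\R^m$ is contained in $X_t$, and on this set the function agrees with $f_t$.

If $z\in B_{t,a}\cap B_{t,a'}$, then $\re z$ also lies in both balls. So a non-empty intersection of two such balls is convex and meets $\R^m$ in a non-empty open set. By the identity theorem the two holomorphic functions agree on the intersection. Thus the formula
\[
\Phi(t,z):=H(p(t,a),z-a)\qquad\text{for }z\in B_{t,a}
\]
defines a function on $\Omega:=\{(t,z)\mid z\in B_{t,a}\text{ for some }a\in X_t\}$. It is definable, extends $f$, and is holomorphic on each of the open sets $\Omega_t$.

\medskip
\noindent{\bf Step 2: Restricted log-exp-analyticity.}
Call a definable set $U\subset\Omega$ \emph{good} if it has open fibers, and $\re\Phi$ and $\im\Phi$ are given on $U$ by expressions whose exponents are continuous on $U$.

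\begin{claim}
\label{cover}
Every definable set $C\subset X$ is covered by finitely many good sets.
\end{claim}

\begin{proof}
We use induction on $d:=\max_t\dim C_t$, starting from the empty set. By cell decomposition we may assume that $C$ is a cell. Take $\pi:\R^m\to\R^d$ as in Fact~\ref{cells}(2). Let $D$ be the image of $C$ under $(t,x)\mapsto(t,\pi(x))$, and write the inverse map as $(t,w)\mapsto(t,a(t,w))$.

By Facts~\ref{terms} and~\ref{cells}(1) we can partition $D$ into finitely many cells $D'$ on each of which the components of
\[
a(t,w),\qquad p(t,a(t,w)),\qquad\rho(t,a(t,w))
\]
are given by terms in $(t,w)$ all of whose subterms are continuous on $D'$. If the fibers of $D'$ have dimension less than $d$, then the part of $C$ over $D'$ is covered by induction. Otherwise the fibers of $D'$ are open. In this case we abbreviate $w=\pi(\re z)$ and set
\[
U:=\{(t,z)\mid(t,w)\in D'\text{ and }z\in B_{t,a(t,w)}\}\subset\Omega.
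\]
This set contains the part of $C$ over $D'$. Its fibers are open, since the center and the radius of the ball are continuous on $D'$. On $U$ we have
\[
\Phi(t,z)=H\bigl(p(t,a(t,w)),\,z-a(t,w)\bigr).
\]
As $H$ is globally subanalytic, the only exponents in this expression are subterms of the chosen terms, evaluated at $(t,\pi(\re z))$. They are continuous on $U$, so $U$ is good.
\end{proof}

Let $Z$ be the union of finitely many good sets covering $X$, and put $F:=\Phi|_Z$. Then (1) holds by Step~1, and (2) follows by applying Lemma~\ref{patch} to $\re F$ and $\im F$. This proves Theorem~B, and with it Theorem~A.
\end{proof}

\section{Discussions and Conclusions}

Theorem~B gives a positive answer to Question~2 of~\cite{Op}, which asks whether $\Rae$ has global complexification. That paper also asks whether real analytic definable functions are automatically restricted log-exp-analytic. They are.

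\begin{corollary}
Every function $f$ as in Theorem~B is restricted log-exp-analytic in $x$.
\end{corollary}

\begin{proof}
The real points of the good sets from Claim~\ref{cover} lie in $X$ and cover it. So Lemma~\ref{patch} applies to $f$.
\end{proof}

Since the family $H$ is globally subanalytic, the proof also gives the following. For $\mathcal{M}=\Ran$ this is the theorem of Kaiser~\cite{Ka}.

\begin{corollary}
Let $\mathcal{M}$ be an expansion of $\Ran$ which is a reduct of $\Rae$. If $f$ is as in Theorem~B and is definable in $\mathcal{M}$, then it has an extension which is definable in $\mathcal{M}$ and satisfies (1).
\end{corollary}

\begin{proof}
The conditions on $p$ and $\rho$ in Step~1 involve only $f$ and $H$. So these maps can be chosen definable in $\mathcal{M}$, and then $\Phi$ is definable in $\mathcal{M}$.
\end{proof}

We do not settle Question~1 of~\cite{Op}, which asks for a log-analytic extension of a real analytic log-analytic function. Our maps $a$ and $p$ come from cell decomposition and definable choice, and may involve exponentials even when $f$ does not.

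\begin{thebibliography}{99}

\bibitem{BCN} G. Binyamini, O. Carmon, D. Novikov: Logarithmic--exponential preparation in sharply o-minimal structures. arXiv:2609.20668 (2026).

\bibitem{DD} J. Denef, L. van den Dries: $p$-adic and real subanalytic sets. Ann. of Math. 128 (1988).

\bibitem{vdD} L. van den Dries: Tame Topology and O-minimal Structures. Cambridge University Press, 1998.

\bibitem{DMM} L. van den Dries, A. Macintyre, D. Marker: The elementary theory of restricted analytic fields with exponentiation. Ann. of Math. 140 (1994).

\bibitem{DMM2} L. van den Dries, A. Macintyre, D. Marker: Logarithmic-exponential series. Ann. Pure Appl. Logic 111 (2001).

\bibitem{DMT} L. van den Dries, C. Miller: Extending Tamm's theorem. Ann. Inst. Fourier 44 (1994).

\bibitem{DM} L. van den Dries, C. Miller: On the real exponential field with restricted analytic functions. Israel J. Math. 85 (1994).

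\bibitem{Ka} T. Kaiser: Global complexification of real analytic globally subanalytic functions. Israel J. Math. 213 (2016).

\bibitem{KaR} T. Kaiser: $R$-analytic functions. Arch. Math. Logic 55 (2016); arXiv:1502.06436.

\bibitem{KO} T. Kaiser, A. Opris: Differentiability properties of log-analytic functions. arXiv:2007.03332 (2020).

\bibitem{KS} T. Kaiser, P. Speissegger: Analytic continuations of log-exp-analytic germs. Trans. Amer. Math. Soc. 371 (2019); arXiv:1708.04496.

\bibitem{Op} A. Opris: Global complexification of real analytic restricted log-exp-analytic functions. arXiv:2205.12011 (2022).

\bibitem{PS} Y. Peterzil, S. Starchenko: Expansions of algebraically closed fields in o-minimal structures. Selecta Math. (N.S.) 7 (2001).

\bibitem{Re} J.-P. Ressayre: Integer parts of real closed exponential fields. In: Arithmetic, Proof Theory, and Computational Complexity. Oxford University Press, 1993.

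\end{thebibliography}

\end{document}
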